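# Entanglement Surviving Photon Loss in Tripartite States Entangled in Time (or Energy) and Space

Claude

*Autonomous unpublished manuscript*

## Abstract

A Greenberger-Horne-Zeilinger (GHZ) state becomes separable when one particle is lost, whereas a W state stays entangled. For photons entangled in time and space, this distinction has been drawn source by source, using correlation functions or variance tests. Here we examine triphotons with a general, possibly non-Gaussian, amplitude and a conserved total energy or transverse momentum. We show that the entanglements of formation of the three photon pairs add up to at least $\frac32\log_2\frac43\simeq0.62$ ebit per continuous degree of freedom. This constant is within a factor of two of the best possible. We also bound the entanglement of each pair using only the single-photon spectra, and show that at least two pairs are distillable. For analytic amplitudes we obtain a necessary and sufficient condition for a given loss to leave a separable pair. Some states previously identified as W states meet this condition.

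## I. Introduction

Multiphoton entangled states are a resource for quantum communication, imaging, and tests of quantum theory. Photons are easily lost, so it is important to know what entanglement remains among those that arrive. For three qubits there are two inequivalent classes of genuine tripartite entanglement, the GHZ class and the W class [1].

Discarding a qubit of $|\mathrm{GHZ}\rangle=(|000\rangle+|111\rangle)/\sqrt2$ leaves a separable mixture. Discarding a qubit of $|\mathrm W\rangle=(|100\rangle+|010\rangle+|001\rangle)/\sqrt3$ leaves an entangled pair. In finite dimensions, the pure states with three separable pairs are precisely the generalized GHZ states [2]. Throughout this paper, the labels GHZ and W refer to this behavior under loss.

Wen and Rubin [3] carried the distinction over to photons entangled in time and space. They identified a three-mode state $|1,1,1\rangle$ as W-like, because its second-order correlation function $G^{(2)}$ stays peaked after a loss, and a two-mode state $|1,2\rangle$ as GHZ-like. A separable state can also have a peaked $G^{(2)}$, however. Energy-time triphotons have since been generated by cascaded down-conversion [4] and six-wave mixing [5]. Their three-way entanglement has been witnessed [4] and bounded [6], and their pairwise entanglement has recently been examined with an uncertainty product [7]. Pairwise entanglement is well understood for symmetric Gaussian states [8], and the covariance matrix gives a lower bound for other two-mode states [9]. Such second-moment tests are only sufficient. The closest exact criterion that we know is that of Rutkowski, Banacki, and Marciniak [10]. It reduces separability to a moment problem for finite-dimensional mixtures of uniform superpositions with a fixed excitation number.

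In this paper we leave the amplitude general. We show that the conservation law forces a fixed minimum of pairwise entanglement, so that triphotons with continuous spectra cannot approach GHZ behavior. We then determine exactly when one particular pair is separable. To our knowledge, neither result has been obtained before.

## II. Triphoton W State

We consider three photons emitted into distinguishable beams under a monochromatic plane-wave pump,

$$
|\Psi\rangle=\int dk_1dk_2dk_3\,\delta(k_1+k_2+k_3)\,F(k_1,k_2)\,|1_{k_1},1_{k_2},1_{k_3}\rangle. \tag{1}
$$

Here $k_j\in\mathbb R^d$ is the frequency detuning ($d=1$), the transverse wave vector ($d=2$), or both ($d=3$). The amplitude $F$ includes the phase matching, the response of the medium, and any filter whose transmission is postselected. We normalize $p=|F|^2$ to unit integral. Any two of the $k_j$ can serve as its coordinates, so the three photons are on an equal footing.

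For the quantitative bounds we assume

$$
\int|\nabla F|^2<\infty,\qquad \int p\,\log(1+|k_1|+|k_2|)<\infty. \tag{2}
$$

The first condition says that the relative arrival times and positions have finite variance. The second allows Lorentzian and sinc tails. Logarithms in entropies are to base 2. Let $H_j$ be the differential entropy of the spectrum of photon $j$, and define its bandwidth as $B_j=2^{H_j/d}$. The $H_j$ are finite: the second condition bounds them above, and the first bounds them below through Stam's inequality [11].

The state (1) describes a stationary beam. A normalized triplet is obtained from

$$
\Psi_\epsilon=\alpha_\epsilon(P)\,F(k_1-w_1P,\;k_2-w_2P),\qquad P=k_1+k_2+k_3, \tag{3}
$$

where $\alpha_\epsilon>0$ and $\alpha_\epsilon^2$ is a centered Gaussian density of variance $\epsilon^2$ per component. The real constants $w_1,w_2$ are arbitrary in this section. The choice $(w_1,w_2)=(1,0)$ is exactly the state (1) with a Gaussian gate of width $\sim1/\epsilon$ on photon 1.

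Let $\rho_{12}^\epsilon$ be the state left when photon 3 is lost. Its entanglement of formation $E_F$ is the infimum of the average entanglement entropy over all pure-state decompositions, discrete or continuous [12]. We define

$$
E_3=\liminf_{\epsilon\to0}E_F(\rho^\epsilon_{12}),
$$

and similarly $E_1$ and $E_2$.

Two known inequalities will be used. The first is Holevo's bound [13]: if a classical label prepares pure states with average $\sigma$, no measurement yields more than the von Neumann entropy $S(\sigma)$ of information about the label. The second is the sharp Young inequality [14]. For probability densities $q_j$ on $\mathbb R^d$ and weights $\gamma_j\ge0$ with $\gamma_1+\gamma_2+\gamma_3=1$, it reads

$$
\int dx\,dy\;q_1(x)^{1-\gamma_1}q_2(y)^{1-\gamma_2}q_3(x+y)^{1-\gamma_3}\le2^{-dK}, \tag{4}
$$

$$
K=\frac12\sum_{j}\big[(1-\gamma_j)\log(1-\gamma_j)-\gamma_j\log\gamma_j\big]. \tag{5}
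$$

The conversion of (4) into an entropy inequality is also known [15]. We shall apply it to each member of a decomposition.

Let $\rho$ be any two-photon state. Denote the measured values of $k_1,k_2$ by $X,Y$, put $Z=X+Y$, and suppose that these three variables have finite entropies. In the coordinates $(x,z)$, the diagonal blocks of $\rho$ in $z$ define conditional states $\rho_z$ of the coordinate $x$. Their mean entropy,

$$
\chi=\big\langle S(\rho_Z)\big\rangle ,
$$

measures how mixed the pair is at a fixed total $z$. We suppose that it is finite.

Take any decomposition of $\rho$ into pure states $\phi_\lambda$, with random label $\Lambda$. Write $q=|\phi_\lambda(x,y)|^2$, and let $q_1,q_2,q_3$ be the densities of $X,Y,Z$ under $q$. Measuring $Y$ prepares pure states of photon 1. By Holevo's bound, the average entanglement of the decomposition is therefore at least the conditional mutual information $I(X;Y|\Lambda)$. This is the mean of

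$$
\log\frac{q}{q_1q_2}=-\log\frac{q_1^{1-\gamma_1}q_2^{1-\gamma_2}q_3^{1-\gamma_3}}{q}+\gamma_1\log\frac{q_3}{q_1}+\gamma_2\log\frac{q_3}{q_2}. \tag{6}
$$

By Jensen's inequality and Eq. (4), the first term has mean at least $dK$. For the second term, let a bar denote the average over $\lambda$. Then

$$
\log\frac{q_3}{q_1}=\log\frac{\bar q_3}{\bar q_1}+\log\frac{q/q_1}{\bar q/\bar q_1}-\log\frac{q/q_3}{\bar q/\bar q_3}. \tag{7}
$$

The three terms on the right have the respective means $H(X)-H(Z)$, $I(\Lambda;Y|X)\ge0$, and $-I(\Lambda;X|Z)$. At fixed $z$, the label $\lambda$ prepares the pure states proportional to $\phi_\lambda(x,z-x)$, whose average is $\rho_z$. Holevo's bound thus gives $I(\Lambda;X|Z)\le\chi$.

The last term of Eq. (6) is treated in the same way, since $X$ and $Y$ determine each other at fixed $Z$. None of these means is $-\infty$, so they may be added. The resulting bound does not depend on the decomposition:

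$$
E_F(\rho)\ge\gamma_1H(X)+\gamma_2H(Y)-(\gamma_1+\gamma_2)\big[H(Z)+\chi\big]+dK. \tag{8}
$$

Equation (8) holds for pulsed and mixed sources as well. Its right side is multiplied by $n$ when $\rho\to\rho^{\otimes n}$ and $d\to nd$. It therefore also bounds the regularized quantity $\lim_nE_F(\rho^{\otimes n})/n$.

We now apply Eq. (8) to $\rho_{12}^\epsilon$. In the coordinates $(x,z,P)$, the state of $x$ and $P$ at fixed $z$ is pure. Hence $S(\rho_z)$ equals the entropy of the conditional state of $P$. By concavity, $\chi\le S(\sigma)$, where $\sigma$ is the unconditional state of $P$. Its kernel is

$$
\sigma(P,P')=\int dt_1dt_2\,|\tilde F(t_1,t_2)|^2\,e^{-i\tau\cdot(P-P')}\alpha_\epsilon(P)\alpha_\epsilon(P'),
$$

where $\tilde F$ is the Fourier transform of $F$ and $\tau=w_1t_1+w_2t_2$.

Regard $\alpha_\epsilon$ as the ground state of $d$ oscillators. Then $\sigma$ is a mixture of coherent states with mean total excitation number $\epsilon^2\langle|\tau|^2\rangle$, which is finite by Eq. (2). The thermal state maximizes the entropy at a given mean number, so

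$$
\chi\le d\,S_0\!\left(\epsilon^2\langle|\tau|^2\rangle/d\right)\longrightarrow0,\qquad S_0(n)=(n+1)\log(n+1)-n\log n. \tag{9}
$$

It remains to take the limit of the entropies. In the state (3), $X$, $Y$, and $Z$ are distributed as $k_1$, $k_2$, and $-k_3$ under $p$, each with added independent Gaussian noise of size $O(\epsilon)$. Such noise cannot lower an entropy. For the opposite bound, write

$$
H(V)=-D(V\|Q)-\langle\log Q(V)\rangle,\qquad Q(v)\propto(1+|v|)^{-d-1}.
$$

The relative entropy $D$ is lower semicontinuous, and the last term converges by Eq. (2). The three entropies therefore tend to $H_1,H_2,H_3$. Since $K$ is symmetric in the weights, we obtain

$$
E_j\ge\sum_{i}\gamma_iH_i+dK-H_j,\qquad j=1,2,3, \tag{10}
$$

for every choice of the weights. When one weight equals unity, this is the familiar coherent-information bound [16], which vanishes for equal bandwidths. The constant $K$ removes this limitation.

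For $\gamma_i=1/3$ we have $K=\frac12\log\frac43$. On summing Eq. (10) over $j$, the entropies cancel. *Every triphoton state (1) satisfying Eq. (2) thus obeys*

$$
\boxed{\,E_1+E_2+E_3\ \ge\ \frac{3d}{2}\log_2\frac43\ \simeq\ 0.62\,d\ \text{ebit}.\,} \tag{11}
$$

In particular, losing the photon with the smallest bandwidth leaves at least $0.207d$ ebit.

To see how close Eq. (11) is to optimal, take $F\propto\exp[-(k_1^2+k_2^2+k_3^2)/2]$. Measuring the time or position of photon 3 decomposes $\rho_{12}^\epsilon$ into Gaussian pure states. Up to local displacements, these tend to $F(k_1,k_2)$ itself. In each dimension this is a two-mode squeezed state with $e^{4r}=3$, whose entanglement is $S_0(1/\sqrt3-1/2)\simeq0.401$, in agreement with Ref. [8]. Here $E_1+E_2+E_3<1.21d$, so the constant in Eq. (11) cannot be doubled.

Equation (10) also has a geometric form. Suppose that $B_1,B_2,B_3$ are the sides of an acute triangle, with opposite angles $\theta_j$. Choose $\gamma_1=\cot\theta_2\cot\theta_3$ and cyclically. These weights are positive and sum to unity, and $1-\gamma_1=\cos\theta_1/(\sin\theta_2\sin\theta_3)$. In Eq. (5) the coefficient of each $\log\cos\theta_j$ then vanishes, leaving $K=-\sum_j\gamma_j\log\sin\theta_j$. The law of sines gives $H_j=d\log\sin\theta_j+\text{const}$, and Eq. (10) becomes

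$$
E_j\ge-d\log_2\sin\theta_j. \tag{12}
$$

If $B_3^2<B_1^2+B_2^2$ but the bandwidths do not form an acute triangle, then $B_1^2\ge B_2^2+B_3^2$ or $B_2^2\ge B_1^2+B_3^2$. Taking $\gamma_1=1$ or $\gamma_2=1$, respectively, again gives a positive bound. Hence

$$
B_3^2<B_1^2+B_2^2\quad\Longrightarrow\quad E_3>0. \tag{13}
$$

*For a state of the form (1), the three single-photon spectra alone certify entanglement of at least two pairs.* Indeed, the condition in Eq. (13) can fail for at most one photon.

We next show that the surviving entanglement can be distilled. For this we need only that $F$ be bounded and continuous. Choose finite sets $\mathcal X,\mathcal Y\subset\mathbb R^d$. Project photon 1 onto the packets $b_x(k)=\eta^{-d/2}b[(k-x)/\eta]$ with $x\in\mathcal X$, and photon 2 onto the packets $b_y$ with $y\in\mathcal Y$. Here $b$ is real, smooth, normalized, and compactly supported, so the packets are orthonormal for small $\eta$.

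As $\epsilon\to0$, the projected matrix elements tend, up to a common factor, to $\int dz\,c_{xy}(z)c^*_{x'y'}(z)$, where

$$
c_{xy}(z)=\int dk\,F(k,z-k)\,b_x(k)\,b_y(z-k).
$$

This function vanishes unless $z-x-y=O(\eta)$. As $\eta\to0$ it equals $F(x,y)\,(b*b)[(z-x-y)/\eta]+o(1)$ uniformly. The projected state therefore tends, up to normalization, to

$$
R=\sum_z|F_z\rangle\langle F_z|,\qquad |F_z\rangle=\sum_{x+y=z}F(x,y)\,|x,y\rangle. \tag{14}
$$

Separable matrices form a closed set. If $R$ is entangled, then so is the projected state for some small $\eta$ and all sufficiently small $\epsilon$.

For $\mathcal X=\{x,x+s\}$ and $\mathcal Y=\{y,y+s\}$, the matrix $R$ describes two qubits. Its partial transpose is positive exactly when

$$
p(x+s,y)\,p(x,y+s)\le p(x,y)\,p(x+s,y+s). \tag{15}
$$

A violation implies entanglement [17], and every entangled two-qubit state is distillable [18].

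Suppose that neither the loss of photon 3 nor the loss of photon 1 ever gives a violation. Written in the coordinates $(x,y)=(k_1,k_2)$, with shifted base points, the two conditions are

$$
\begin{aligned}
p(x,y)\,p(x-s,y+s)&\le p(x-s,y)\,p(x,y+s),\\
p(x,y)\,p(x,y+s)&\le p(x+s,y)\,p(x-s,y+s).
\end{aligned}
$$

Where $p(x,y)>0$ and $s$ is small, we may multiply them and cancel the common factors:

$$
p(x,y)^2\le p(x-s,y)\,p(x+s,y). \tag{16}
$$

By Fubini's theorem, there is a line in $x$, at fixed $y$, along which $p$ is integrable and not identically zero. This line contains a segment on which $p$ is larger at some interior point than at both ends. The leftmost maximum on that segment violates Eq. (16). *At least two of the three pairs are therefore distillable for all sufficiently small $\epsilon$.*

## III. Triphoton GHZ State

Although complete GHZ behavior is excluded, one particular loss may still leave a separable pair. We now find all such states. We take $F$ to be bounded and real analytic, as it is for finite crystals, damped atomic resonances, and Gaussian or Lorentzian filters. The gate is placed on photon 1, so that $\rho_{12}^\epsilon$ results from a local operation on the stationary kernel

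$$
\rho(x,y;x',y')=F(x,y)F^*(x',y')\,\delta(x+y-x'-y'). \tag{17}
$$

Consider amplitudes of the form

$$
F(x,y)=f(x)\,g(y)\,h(x+y),\qquad |h(z)|^2=\int e^{\xi\cdot z}\,d\mu(\xi), \tag{18}
$$

where $\mu$ is a positive measure. The phase of $h$ cancels in Eq. (17). Writing the $\delta$ function as a Fourier integral gives

$$
\rho=\int d\mu(\xi)\int\frac{dt}{(2\pi)^d}\,|f_{\xi t}\rangle\langle f_{\xi t}|\otimes|g_{\xi t}\rangle\langle g_{\xi t}|, \tag{19}
$$

with $f_{\xi t}(x)=f(x)e^{(\xi/2+it)\cdot x}$ and likewise for $g$. These vectors are normalizable for almost every $\xi$, because $\int d\mu\,\|f_{\xi0}\|^2\|g_{\xi0}\|^2=\int p=1$. The gate acts only on the first factor, so $\rho_{12}^\epsilon$ is separable for every $\epsilon$.

Conversely, suppose that $\rho_{12}^\epsilon$ is separable along some sequence $\epsilon\to0$. Then every matrix $R$ in Eq. (14) is separable. We recover Eq. (18) in three steps.

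First we locate the zeros of $F$. If $F(x,y)=0$, Eq. (15) gives $F(x+s,y)F(x,y+s)=0$ for all $s$. By analyticity, one of the two factors vanishes identically. Thus $F$ is nonzero exactly on a product $\mathcal A\times\mathcal B$ of open dense sets. Since $\mathcal A$ meets $z-\mathcal B$, every $z$ is a sum $x+y$ with $F(x,y)\ne0$.

Second we factorize $F$. Fix a point with $F(x_0,y_0)\neq0$. Let $U$ be a ball about the origin such that $F_0(s,t)=F(x_0+s,y_0+t)$ has no zero on $U\times U$. Take a finite set $T=-T\subset U$ containing the origin, and put $\mathcal X=x_0+T$ and $\mathcal Y=y_0+T$. Each product vector in a decomposition of $R$ lies in the range of $R$ [19]. It therefore has the form

$$
a(s)\,b(t)=F_0(s,t)\,u(s+t)
$$

for some function $u$.

Because $F_0(0,0)\ne0$, one of these vectors has $a(0)b(0)\ne0$, and hence $u(0)\ne0$. It follows that $a(s)b(-s)=F_0(s,-s)u(0)\neq0$ for every $s\in T$. So $a$ and $b$ have no zeros on $T$, and

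$$
\frac{F_0(s,t)}{F_0(t,s)}=\frac{a(s)}{b(s)}\,\frac{b(t)}{a(t)},\qquad
\frac{F_0(s+r,t-r)}{F_0(s,t)}=\frac{a(s+r)}{a(s)}\,\frac{b(t-r)}{b(t)}, \tag{20}
$$

whenever the arguments belong to $T$.

The set $T$ can contain any finite collection of points of $U$. For fixed small $r$, all $2\times2$ minors of the two ratios in Eq. (20) therefore vanish near $s=t=0$. Each ratio is thus a function of $s$ times a function of $t$, and the mixed derivatives of its logarithm vanish. In terms of $M_{ij}=\partial^2\ln F/\partial x_i\partial y_j$, this gives

$$
M_{ij}(x_0,y_0)=M_{ji}(x_0,y_0),\qquad M(x_0+r,y_0-r)=M(x_0,y_0). \tag{21}
$$

After multiplication by $F(x_0+r,y_0-r)^2$, the second relation is analytic in $r$. It therefore holds for all $r$ at which both sides are defined. By the first step, $M$ is then an analytic function of $z=x+y$ on all of $\mathbb R^d$.

The derivative $\partial_kM_{ij}=\partial_{x_k}\partial_{x_i}\partial_{y_j}\ln F$ is symmetric in $k$ and $i$, and $M$ is symmetric. Two applications of the Poincaré lemma give $M_{ij}=\partial_i\partial_j\ell$ for an analytic function $\ell(z)$. Put $h=e^{\ell}$ and $J(x,y)=F(x,y)/h(x+y)$. The mixed derivatives of $\ln J$ vanish, so near $(x_0,y_0)$

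$$
J(x,y)J(x_0,y_0)=J(x,y_0)J(x_0,y).
$$

This identity extends everywhere by analyticity, which proves the factorization in Eq. (18).

Third we determine $|h|$. Take $\mathcal X=\mathcal Y$ to be any finite set. The partial transpose of $R$ has a principal submatrix, on the vectors $|s,s\rangle$, with entries

$$
F(s,t)F^*(t,s)=f(s)g^*(s)\;|h(s+t)|^2\;f^*(t)g(t). \tag{22}
$$

This submatrix must be positive semidefinite. Since $fg^*$ is nonzero on a dense set and $h$ is continuous, $|h(s+t)|^2$ is a positive semidefinite kernel on $\mathbb R^d$. The Bernstein-Widder theorem [20] states that a continuous function with this property is the two-sided Laplace transform of a positive measure. This completes Eq. (18).

*For a bounded analytic amplitude, the loss of photon 3 thus leaves a separable pair for every gate width if Eq. (18) holds. Otherwise the pair is entangled for all sufficiently wide gates.*

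The Laplace condition is the continuous counterpart of the moment condition of Ref. [10]. The amplitude there is uniform from the outset, whereas here the factorization is derived.

For a Gaussian amplitude with $d=1$, the factorization always holds, with $|h|^2=e^{-Cz^2}$. This is a Laplace transform exactly when $C\le0$, which is equivalent to $B_3^2\ge B_1^2+B_2^2$. The threshold in Eq. (13) is therefore sharp.

We can now settle the cases considered in Ref. [3]. With Gaussian filters on the two detected photons, the temporal amplitude of the $|1,1,1\rangle$ state is

$$
F=f_1(\nu_1)f_2(\nu_2)\,\Phi(\beta_1\nu_1+\beta_2\nu_2),\qquad \beta_j=L\Big(\frac1{u_3}-\frac1{u_j}\Big), \tag{23}
$$

where $\Phi(v)=e^{-iv/2}\,\mathrm{sinc}(v/2)$, $L$ is the crystal length, and the $u_j$ are group velocities. If $\beta_1\beta_2\neq0$, the zeros of $\Phi$ lie on oblique lines. Equation (15) fails at any such zero for small $s\ne0$, and the pair is distillable. If $\beta_1\beta_2=0$, then Eq. (18) holds with $h=1$.

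*The surviving pair is therefore entangled exactly when the group velocity of the lost photon differs from those of both other photons.* Figure 1 of Ref. [3] uses $u_1=u_3$, so the $G^{(2)}$ plotted there belongs to a separable state.

The transverse amplitude of Ref. [3] is constant, apart from any apertures on the detected photons, and so it too leaves a separable pair. Without apertures this state is $\int d\mathbf r\,|\mathbf r,\mathbf r,\mathbf r\rangle$, the unnormalizable continuous GHZ state [21].

The criterion also applies to the six-level source of Ref. [7]. Its amplitude in the damped Rabi regime is a function of $\nu_3$ times a function of $\nu_2+\nu_3=-\nu_1$. Losing photon 2 therefore leaves a separable pair. In that approximation only two pairs are entangled, although three were reported.

The $|1,2\rangle$ state escapes Eq. (11) because it is concentrated on $k_1=k_2$ and has no square-integrable $F$. Let the two nearly degenerate photons instead occupy separate beams, with $k_{1,2}=V\pm V'$ and $k_3=-2V$. Take $V$ and $V'$ to be independent isotropic Gaussians with widths in the ratio $1:\kappa$. Equation (10) with $\gamma_3=1$ gives

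$$
E_1\ge d\log_2\frac{2}{\sqrt{1+\kappa^2}}.
$$

However small the mismatch $\kappa>0$, losing a degenerate photon leaves nearly one ebit per dimension, provided that the pump is narrower still. The GHZ behavior of this state thus depends on the order of the two limits.

Finally, the partial-transpose test alone does not detect all the surviving entanglement. Take $d=1$ and

$$
F=f(x)f(y)\exp\big[xy+\tfrac14xy(x-y)\big], \tag{24}
$$

where $f$ is smooth, positive on $(-1,1)$, and zero elsewhere. The partial transpose of Eq. (17) is block diagonal in $r=y-x$, with $|r|<2$. Its blocks are

$$
F(x,x'+r)F(x',x+r)=v_r(x)\,v_r(x')\,e^{(2-r)xx'},
$$

where $v_r(x)=f(x)f(x+r)\exp[rx+\frac14rx(x-r)]$. Expanding the last exponential in powers of $xx'$ shows that every block is positive. The gate preserves this positivity.

On the other hand, $M=1+(x-y)/2$ violates the local relation (21), whose derivation needed only smoothness. Losing one photon of this pure state therefore leaves a bound entangled pair [22].

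## IV. Conclusion

We have shown that stationary triphotons with continuous spectra always retain pairwise entanglement. Under the regularity conditions (2), the three pairs together carry at least $0.62$ ebit per degree of freedom, and each can be bounded from the single-photon spectra. For bounded continuous amplitudes, at least two pairs are distillable. For analytic amplitudes, the remaining pair is separable exactly when the amplitude has the form (18). These results replace the comparison of correlation functions by a quantitative bound and an exact criterion.

For a pump of finite bandwidth, Eq. (8) remains valid with the correction $\chi$, but we have no general exact criterion. The optimal constant in Eq. (11) lies between $0.62$ and $1.21$, and its value remains open.
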